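\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\let\epsilon\varepsilon
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of global existence and decay in multi-component
reaction-diffusion-advection systems with different velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Rijk and Schneider proved that small, algebraically localized solutions to a reaction-diffusion-advection system with cubic mixed-terms and Burgers'-type terms exist globally and decay diffusively, provided no two components have the same velocity. Their proof rests on oscillatory integrals in Fourier space. We give a short proof in physical space. With one algebraic weight per component, mixed-terms obey the same pointwise bound as irrelevant terms, and an exact normal form reduces the Burgers'-type couplings to terms of this size. A single weighted inequality for the heat kernel then closes a global Picard iteration. The argument also removes the logarithmic loss from the original pointwise estimate.
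\end{abstract}

\section{Introduction}

Fix an integer $n \geq 2$. This paper concerns small solutions to the reaction-diffusion-advection system
\begin{align}
\partial_t u_i = d_i \partial_{xx} u_i + c_i \partial_x u_i + f_i(u,\partial_x u), \qquad i = 1,\ldots,n, \quad t \geq 0,\ x \in \R, \label{RDA}
\end{align}
where $u(x,t) \in \R^n$, $d_i > 0$, $c_i \in \R$, and $f$ vanishes at the origin together with its first derivatives.

For $f = 0$, a localized solution has size $t^{-1/2}$ and its spatial derivative has size $t^{-1}$. Following~\cite{BKL}, a monomial in $u$ and $\partial_x u$ is called \emph{irrelevant}, \emph{marginal} or \emph{relevant} if, by this count, it decays faster than, like, or more slowly than $t^{-3/2}$. Marginal and relevant terms can make arbitrarily small solutions blow up~\cite{FUJ,HAY}. If the velocities coincide, this happens even for \emph{mixed-terms}, such as $u_1^2u_2$, which involve two different components~\cite{EL}.

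De Rijk and Schneider showed that differences in velocities change this picture, first for two components~\cite{RS1} and then for any number of components~\cite{RS2}. The main theorem of~\cite{RS2} admits all irrelevant terms, all marginal mixed-terms, and every \emph{Burgers'-type term} $\partial_x(u_j^2)$ in every equation. Our purpose is to give a short, self-contained proof of this theorem.

We use the same normalization and norms as~\cite{RS2}. Thus, $\F^{-1}(v)(x) = \frac{1}{2\pi}\int_\R \re^{\ri kx} v(k) \de k$, and $W^{1,1}_\beta(\R,\C^n)$ consists of those $v \in W^{1,1}(\R,\C^n)$ for which
\begin{align*}
\|v\|_{W^{1,1}_\beta} = \int_\R (1+|k|)^\beta \big(|v(k)| + |v'(k)|\big) \de k
\end{align*}
is finite. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\R)$. Functions in $C^j_b$ have bounded, continuous derivatives up to order $j$. They belong to $C^{j,\alpha}_b$, with $0 < \alpha \leq 1$, if the derivatives of order $j$ are uniformly $\alpha$-H\"older continuous.

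\begin{theorem} \label{main}
Assume that $d_1,\ldots,d_n$ are positive and that $c_1,\ldots,c_n$ are pairwise different. Let $f \in C^4(\R^n \times \R^n,\R^n)$ satisfy, for some $C, r_0 > 0$,
\begin{align}
|f(a,b)| \leq C\Big(|b|^2 + |a||b| + |a|^4 + \sum_{i=1}^n \sum_{j \neq l} |a_i||a_j||a_l|\Big), \qquad |a|,|b| \leq r_0. \label{hyp}
\end{align}
Then for every $\epsilon > 0$ there is a $\delta > 0$ with the following property. If $v_0 \in W^{1,1}_1(\R,\C^n)$ has norm at most $\delta$ and $v_0(-k) = \overline{v_0(k)}$ for all $k$, then~\eqref{RDA} has a global classical solution with $u(0) = \F^{-1}(v_0)$ such that
\begin{align}
\|u(t)\|_\infty \leq \frac{\epsilon}{\sqrt{1+t}}, \qquad \|\partial_x u(t)\|_\infty \leq \frac{\epsilon}{1+t}, \label{temporal}
\end{align}
and
\begin{align}
|u_i(x,t)| + \sqrt{1+t}\, |\partial_x u_i(x,t)| \leq \frac{\epsilon}{1 + |x + c_i t| + \sqrt{t}} \label{pointwise}
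\end{align}
for all $x \in \R$, $t \geq 0$ and $i = 1,\ldots,n$. Moreover, $u \in C_b^{1,\frac{\alpha}{2}}\big((\tau,\infty),C_b^{3,\alpha}(\R,\R^n)\big)$ for all $\tau > 0$ and $\alpha \in (0,1]$.
\end{theorem}

This is~\cite[Theorem 1.1]{RS2} with two improvements. First, the factor $\sqrt{1+t}$ in~\eqref{pointwise} replaces $\sqrt{1+t}/\ln(2+t)$, which confirms the expectation in~\cite[Remark 4.2]{RS2}. The original estimate follows on replacing $\epsilon$ by $\epsilon \ln 2$. Second, we do not need the additional assumption $v_0 \in W^{1,1}_{1+\alpha}(\R,\C^n)$.

\begin{remark}
In~\cite{RS2} the regularity is written as $u \in C^{1,\frac{\alpha}{2}}\big((0,\infty),C_b^{3,\alpha}\big)$. The H\"older condition has to be understood away from $t = 0$, as above. If it were uniform on $(0,\infty)$, then $u(t)$ would converge in $C_b^{3,\alpha}$ as $t \downarrow 0$. This fails even for $f = 0$, since the admissible data include small multiples of $(1+k^2)^{-2}$, whose inverse Fourier transform $\frac14(1+|x|)\re^{-|x|}$ is not of class $C^3$.
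\end{remark}

\subsection{Relationship with normal forms and viscous conservation laws}

Only the couplings $\partial_x(u_j^2)$ in the $u_i$-equation, $j \neq i$, require a cancellation, and the mechanism behind it is well known. In the theory of viscous conservation laws one trades the spatial derivative for a derivative along the $j$-th characteristic, which decays faster. This device is due to Liu, see~\cite{LIU,LZ} and the account in~\cite{HR}. The idea of carrying a bound on the characteristic derivative through the iteration, of which~\eqref{ball} below is a parabolic version, appears in~\cite{HR,HRZ}.

The cancellation can also be expressed by a normal form in the spirit of~\cite{SHA}. In~\cite{RS1} a multiple of $u_j^2$ is added to $u_i$ in a model problem, and in~\cite{RS2} the corresponding step is an integration by parts in time. We modify this normal form by averaging $u_j^2$ against a one-sided exponential. This accounts for the difference in diffusion coefficients as well, so that no second derivatives are left over. A related exponential kernel occurs in the transversal interaction estimate of Bianchini and Bressan~\cite{BB}.

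\subsection{Comparison with the earlier proof}

The proof in~\cite{RS2} propagates five norms of the Fourier transform of the solution. Mixed-terms with and without derivatives are each integrated by parts in frequency. The frequency derivative of a Burgers'-type term is split into three integrals, one of which is split into five more. The continuation argument requires a local theory and a blow-up criterion in $W^{1,1}_1$. Whether pointwise estimates could handle general multi-component systems was left open in~\cite[\S1.2]{RS2}, because the weights of~\cite{RS1} acquire more and more terms as $n$ grows.

We show that, under~\eqref{hyp}, the estimate~\eqref{pointwise} can itself be used as the weight. Mixed-terms are then bounded in absolute value, together with the irrelevant terms. All nonlinear estimates follow from the inequality~\eqref{heat} and the identity~\eqref{identity}. Since we estimate globally defined Picard iterates, no local theory or continuation argument is needed. The Fourier transform is used only for the linear evolution of the initial condition. That estimate, and the handling of $\partial_x(u_i^2)$ in the $u_i$-equation, follow the standard pattern also used in~\cite{RS2}. No result of~\cite{RS1,RS2} is assumed.

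\subsection{Set-up}

We explain the two ideas of the proof on an example in~\S\ref{sec:ideas}. In~\S\ref{sec:reg} we recall Duhamel's formula and show, by routine parabolic smoothing, that bounded solutions have the asserted regularity. Theorem~\ref{main} is proved in~\S\ref{sec:global}, and~\S\ref{sec:outlook} comments on the limits of the method. Throughout, $A \lesssim B$ means $A \leq MB$ with a constant $M$ depending only on the system~\eqref{RDA} and the constants in~\eqref{hyp}. We abbreviate
\begin{align*}
L_i := \partial_t - d_i \partial_{xx} - c_i \partial_x, \qquad Q := \R \times [0,\infty).
\end{align*}

\section{Illustration of the main ideas} \label{sec:ideas}

This section serves as motivation only. Consider, with $c_1 \neq c_2$, the system
\begin{align*}
L_1 u_1 = u_1^2 u_2, \qquad L_2 u_2 = \partial_x(u_1^2).
\end{align*}
According to~\eqref{pointwise}, the component $u_i$ is $O(t^{-1/2})$ everywhere, and it is $O(t^{-1})$ at distances of order $t$ from the characteristic $x = -c_it$. Every point is that far from at least one of the two characteristics. Hence $u_1^2u_2 = O(t^{-2})$, which is the size of a quartic term.

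For the Burgers'-type coupling we factorize
\begin{align*}
L_2 - L_1 = \partial_x \big((c_1 - c_2) + (d_1 - d_2)\partial_x\big).
\end{align*}
Because $c_1 \neq c_2$, the second factor has a bounded inverse $K$, and $L_2 K = K L_1 + \partial_x$. Consequently,
\begin{align*}
L_2\big(u_2 - K(u_1^2)\big) = -K L_1(u_1^2) = 2K\big(d_1(\partial_x u_1)^2 - u_1^3u_2\big),
\end{align*}
and only irrelevant terms remain. The correction $K(u_1^2)$ has size $t^{-1}$ on the characteristic of $u_1$. A Gaussian weight for $u_2$ could not accommodate it, but $t^{-1}$ is exactly what~\eqref{pointwise} allows for $u_2$ there.

\section{Duhamel's formula and regularity} \label{sec:reg}

We denote the heat kernel of $L_i$, its semigroup and its Duhamel operator by
\begin{align*}
G_i(x,t) := \frac{\re^{-\frac{(x+c_it)^2}{4d_it}}}{\sqrt{4\pi d_i t}}, \qquad S_i(t)w := G_i(\cdot,t) * w, \qquad (\I_i h)(t) := \int_0^t S_i(t-s)h(s) \de s.
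\end{align*}
By scaling, $\|\partial_x^m G_i(t)\|_1$ is a constant multiple of $t^{-m/2}$. We use Duhamel's formula in the following standard form. Let $w_0 \in C_b^1(\R)$, and let $h$ be continuous on $Q$ and bounded on bounded time intervals. Then $w = S_i(\cdot)w_0 + \I_i h$ and $\partial_x w$ have these two properties too. Moreover, $w$ is the only function with these properties that satisfies $w(0) = w_0$ and, in the sense of distributions, $L_i w = h$ for $t > 0$.

\begin{proposition} \label{propreg}
Let $f \in C^4$ and let $u$ solve~\eqref{RDA} in the sense of distributions, with $U := (u,\partial_x u)$ bounded and continuous on $Q$. Then $u \in C_b^{1,\frac{\alpha}{2}}\big((\tau,\infty),C_b^{3,\alpha}(\R,\R^n)\big)$ for all $\tau > 0$ and $\alpha \in (0,1]$. In particular, $u$ is a classical solution.
\end{proposition}

\begin{proof}
For noninteger $\nu > 0$ write $C_b^\nu := C_b^{\lfloor \nu \rfloor, \nu - \lfloor \nu \rfloor}$, and for $z \in \R^2$ put $\Delta_z F := F(\cdot + z) - F$. We recall from~\cite[Ch.~V, \S4]{STE} that, for $\nu \in (0,2) \setminus \{1\}$, a bounded continuous function $F$ lies in $C_b^\nu(\R^2)$ if and only if $\sup|\Delta_z^2 F| = O(|z|^\nu)$.

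For $m \in \{0,1\}$ let $E := \re^{-t}\partial_x^m G_i \in L^1(\R^2)$, extended by zero to $t \leq 0$. We have $\|E(t)\|_1 \lesssim t^{-1/2}$ and $\|\nabla_{x,t}E(t)\|_1 \lesssim t^{-3/2}$. Using the first bound for $t \leq 2|z|$ and the second for $t > 2|z|$ gives
\begin{align*}
\|\Delta_z E\|_{L^1(\R^2)} \lesssim \int_0^{3|z|} t^{-\frac12} \de t + |z| \int_{|z|}^\infty t^{-\frac32} \de t \lesssim |z|^{\frac12}.
\end{align*}
Space-time convolution with $E$ commutes with derivatives, and we have $\Delta_z(E * F) = \Delta_z E * F$ and $\Delta_z^2(E * F) = \Delta_z E * \Delta_z F$. It therefore maps $C_b^\nu(\R^2)$ into $C_b^{\nu + 1/2}(\R^2)$ whenever $\nu \geq 0$ and $\nu + \frac12$ is not an integer.

Let $\chi(t)$ be smooth, with $\chi = 0$ for $t \leq \tau/2$ and $\chi = 1$ for $t \geq \tau$. Duhamel's formula for $\re^t \chi u_i$ yields
\begin{align*}
\chi\, \partial_x^m u_i = E * \big(\chi f_i(U) + (\chi + \chi')u_i\big).
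\end{align*}
Thus, if $U \in C_b^\nu(\R \times (\tau,\infty))$ for all $\tau > 0$, where $\nu \leq 4$ and $\nu + \frac12$ is not an integer, then the same holds with $\nu + \frac12$ in place of $\nu$. Starting from $\nu = 0$, we obtain it successively for $\nu = \frac14, \frac34, \ldots, \frac{17}{4}$, hence for $\nu = 4$, and finally for $\nu = \frac92$. So $\partial_x^j u$ and $\partial_t\partial_x^j u$, with $0 \leq j \leq 4$, are bounded and uniformly $\frac12$-H\"older continuous for $t > \tau$. This gives $u \in C_b^{1,\frac12}\big((\tau,\infty),C_b^4\big)$, which implies the claim.
\end{proof}

\section{Global analysis: proof of Theorem~\ref{main}} \label{sec:global}

\subsection{Plan of proof} \label{sec:plan}

On $Q$ we define the weights and norms
\begin{align*}
\theta := \sqrt{1+t}, \qquad \rho_i := \theta + |x + c_it|, \qquad \rho := \min_i \rho_i, \qquad [w]_i := \sup_Q\, \rho_i\big(|w| + \theta|\partial_x w|\big).
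\end{align*}
Let $X_\eta$ be the set of all $u \colon Q \to \R^n$ such that $u_i$, $\partial_x u_i$ and the distribution $L_iu_i$ are continuous functions on $Q$ with
\begin{align}
[u_i]_i \leq \eta, \qquad |L_iu_i| \leq \frac{\eta}{\theta^2\rho}, \qquad i = 1,\ldots,n. \label{ball}
\end{align}
We take $\eta \leq \eta_0 := \min\{1,r_0\}/\sqrt{n}$, so that $|u|, |\partial_x u| \leq \min\{1,r_0\}$ for $u \in X_\eta$. For $v_0$ as in the theorem, put $u_0 := \F^{-1}(v_0) \in C_b^1(\R,\R^n)$ and
\begin{align*}
\Phi(u)_i := S_i(\cdot)u_{0,i} + \I_i f_i(u,\partial_x u).
\end{align*}
The key estimate, proved in~\S\ref{sec:key}, states that
\begin{align}
\Phi(X_\eta) \subset X_{C_*(\delta + \eta^2)}, \qquad 0 < \eta \leq \eta_0, \label{key}
\end{align}
with a constant $C_*$ independent of $v_0$, $\delta$ and $\eta$.

Let us deduce the theorem. Choose $\eta := \min\{\eta_0, 1/(2C_*), \epsilon/\sqrt{n}\}$ and $\delta := \eta/(2C_*)$. Then $\Phi$ maps $X_\eta$ into itself. Since $f$ is Lipschitz on bounded sets, the norm $N_\lambda(u) := \sup_Q \re^{-\lambda t}(|u| + |\partial_x u|)$ satisfies
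\begin{align*}
N_\lambda\big(\Phi(u) - \Phi(\tilde u)\big) \lesssim N_\lambda(u - \tilde u) \int_0^\infty \big(1 + s^{-\frac12}\big)\re^{-\lambda s} \de s, \qquad u, \tilde u \in X_\eta,\ \lambda > 0.
\end{align*}
For large $\lambda$ the map $\Phi$ is thus a contraction in this norm. Hence the iterates $\Phi^k(0) \in X_\eta$ and their $x$-derivatives converge, uniformly on bounded time intervals. The limit $u$ solves~\eqref{RDA} in the sense of distributions, with $u(0) = u_0$ and $[u_i]_i \leq \eta$. As $\rho_i \geq \theta$ and $\sqrt2\rho_i \geq 1 + |x+c_it| + \sqrt{t}$, this gives~\eqref{temporal} and~\eqref{pointwise}. Proposition~\ref{propreg} provides the regularity.

\subsection{Establishing the key estimate} \label{sec:key}

Fix $u \in X_\eta$ with $\eta \leq \eta_0$, and an index $i$. We split off the Burgers'-type terms by writing
\begin{align}
f_i(u,\partial_x u) = \sum_{j=1}^n \mu_{ij}\, \partial_x(u_j^2) + g_i(u,\partial_x u), \qquad \mu_{ij} := \tfrac12 \partial_{a_j}\partial_{b_j}f_i(0,0). \label{split}
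\end{align}
Since $Df(0,0) = 0$, Taylor's theorem gives
\begin{align*}
f_i(a,b) = f_i(a,0) + \sum_{j,l} \partial_{a_j}\partial_{b_l}f_i(0,0)\, a_jb_l + O\big(|a|^2|b| + |b|^2\big).
\end{align*}
We bound $f_i(a,0)$ by~\eqref{hyp} and use $|a|^2|b| \leq |a|^4 + |b|^2$ to find
\begin{align}
|g_i(a,b)| \lesssim |b|^2 + |a|^4 + \sum_{j \neq l} |a_j|\big(|b_l| + |a||a_l|\big), \qquad |a|,|b| \leq r_0. \label{gbound}
\end{align}

\subsubsection{Properties of the weights}

Put $\sigma := 1 + t + |x|$. For every $j$ we have $\rho_j \lesssim \sigma \lesssim \rho_j + t$. Since $t \leq \theta\rho_j$, it follows that
\begin{align}
\rho_i \lesssim \sigma \lesssim \theta\rho \leq \rho^2. \label{w1}
\end{align}
For $j \neq l$ we have $|c_j - c_l|t \leq \rho_j + \rho_l$ and $c_j \neq c_l$. Hence $\sigma \lesssim \max\{\rho_j,\rho_l\}$, and so $\rho\sigma \lesssim \rho_j\rho_l$. Together with~\eqref{w1}, this yields
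\begin{align}
\frac{1}{\theta^2\rho^2} + \sum_{j \neq l}\frac{1}{\theta\rho_j\rho_l} \lesssim \omega := \frac{1}{\theta\rho\sigma}. \label{w2}
\end{align}
Integration in $x$ gives
\begin{align}
\|\rho_i^{-1}\|_2^2 = 2\theta^{-1}, \qquad \|\rho^{-1}\|_2^2 \leq 2n\theta^{-1}, \qquad \|\sigma^{-1}\|_2^2 = 2\theta^{-2}. \label{w3}
\end{align}
For integration in time we use that, for fixed $0 \leq \beta < 1$ and $\gamma \geq 0$ with $\gamma \neq 1$,
\begin{align}
\int_0^t (t-s)^{-\beta}(1+s)^{-\gamma} \de s \lesssim (1+t)^{-\beta + \max\{1-\gamma,\,0\}}. \label{time}
\end{align}
This is clear for $t \leq 1$, and follows for $t \geq 1$ by splitting the integral at $t/2$.

\subsubsection{Linear estimates}

Let $m \in \{0,1\}$ and $p(k) := (\ri k)^m\re^{-d_ik^2t}$. Then $\partial_x^m S_i(t)u_{0,i}(x) = \F^{-1}(p\,v_{0,i})(x + c_it)$, so that
\begin{align*}
\rho_i\,|\partial_x^m S_i(t)u_{0,i}| \leq \theta\|p\,v_{0,i}\|_1 + \|(p\,v_{0,i})'\|_1.
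\end{align*}
For $t \leq 1$ we have $|p| + |p'| \lesssim 1 + |k|$, and the right-hand side is $\lesssim \delta$. For $t \geq 1$ it is $\lesssim \delta t^{-m/2}$, because $\theta\|p\|_1 + \|p'\|_1 + \|p\|_\infty \lesssim t^{-m/2}$ by scaling and $\|v_0\|_\infty \leq \|v_0'\|_1 \leq \delta$. Thus,
\begin{align}
[S_i(\cdot)u_{0,i}]_i \lesssim \delta. \label{linear}
\end{align}

For the nonlinear terms we need one inequality for the heat kernel: if $0 \leq s < t$ and $m \in \{0,1,2\}$, then
\begin{align}
\|\rho_i(t)\,\partial_x^m S_i(t-s)w\|_\infty \lesssim (t-s)^{-\frac m2}\Big(\|w\|_1 + (t-s)^{-\frac14}\|\rho_i(s)w\|_2\Big). \label{heat}
\end{align}
To prove it, insert the triangle inequality
\begin{align*}
\rho_i(x,t) \leq \big(\sqrt{t-s} + |x - y + c_i(t-s)|\big) + \rho_i(y,s)
\end{align*}
into the convolution integral. The product of the bracket with $|\partial_x^m G_i(x-y,t-s)|$ is $\lesssim (t-s)^{-m/2}$, which gives the first term. The second comes from the Cauchy--Schwarz inequality and $\|\partial_x^m G_i(t-s)\|_2 \lesssim (t-s)^{-m/2 - 1/4}$.

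\subsubsection{Estimates on irrelevant terms and mixed-terms}

By~\eqref{w1},~\eqref{w3} and the Cauchy--Schwarz inequality, $\|\omega\|_1 \lesssim \theta^{-5/2}$ and $\|\rho_i\omega\|_2 \lesssim \theta^{-3/2}$. If $h$ is continuous and $|h| \leq \omega$, then~\eqref{heat} and~\eqref{time} therefore give, for $m \in \{0,1\}$,
\begin{align*}
\|\rho_i(t)\,\partial_x^m \I_ih(t)\|_\infty \lesssim \int_0^t (t-s)^{-\frac m2}\Big((1+s)^{-\frac54} + (t-s)^{-\frac14}(1+s)^{-\frac34}\Big) \de s \lesssim (1+t)^{-\frac m2}.
\end{align*}
In other words,
\begin{align}
[\I_ih]_i \lesssim \sup_Q \frac{|h|}{\omega}. \label{good}
\end{align}
This covers all irrelevant terms and mixed-terms at once, since~\eqref{ball},~\eqref{gbound} and~\eqref{w2} imply
\begin{align}
|g_i(u,\partial_x u)| \lesssim \eta^2\Big(\frac{1}{\theta^2\rho^2} + \sum_{j \neq l}\frac{1}{\theta\rho_j\rho_l}\Big) \lesssim \eta^2\omega. \label{ggood}
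\end{align}

\subsubsection{Estimates on Burgers'-type terms}

We claim that
\begin{align}
[\I_i\partial_x(u_j^2)]_i \lesssim \eta^2, \qquad j = 1,\ldots,n. \label{burgers}
\end{align}

\paragraph{The case $j = i$.}
We have $u_i^2 + \theta|\partial_x(u_i^2)| \lesssim \eta^2\rho_i^{-2}$. To bound $\partial_x^m S_i(t-s)\partial_x(u_i^2)$ for $m \in \{0,1\}$, we can apply~\eqref{heat} either to $u_i^2$ with $m+1$ derivatives on the kernel, or to $\partial_x(u_i^2)$ with $m$ derivatives. The extra derivative contributes the factor $(t-s)^{-1/2}$ in the first case and $(1+s)^{-1/2}$ in the second. The smaller of these is at most $\sqrt{2/(1+t)}$. Hence, by~\eqref{w3} and~\eqref{time},
\begin{align*}
\|\rho_i(t)\,\partial_x^m \I_i\partial_x(u_i^2)(t)\|_\infty
&\lesssim \frac{\eta^2}{\sqrt{1+t}} \int_0^t (t-s)^{-\frac m2}\Big((1+s)^{-\frac12} + (t-s)^{-\frac14}(1+s)^{-\frac14}\Big) \de s\\
&\lesssim \eta^2(1+t)^{-\frac m2}.
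\end{align*}

\paragraph{The case $j \neq i$.}
Define
\begin{align*}
(Kw)(x) := \frac{1}{c_j - c_i}\int_0^\infty \re^{-r}\, w(x - \kappa r) \de r, \qquad \kappa := \frac{d_j - d_i}{c_j - c_i}.
\end{align*}
Since $\rho \geq 1$ and $\rho$ is $1$-Lipschitz in $x$, we have $\rho(x,t) \leq (1 + |\kappa|r)\rho(x - \kappa r,t)$, and therefore
\begin{align}
\|\rho(t)^2Kw\|_\infty \lesssim \|\rho(t)^2w\|_\infty, \qquad t \geq 0. \label{Kbound}
\end{align}
Integration by parts in $r$ gives $(c_j - c_i)(1 + \kappa\partial_x)Kw = w$ for $w \in C_b^1(\R)$. On the other hand, $L_i - L_j = (c_j - c_i)\partial_x(1 + \kappa\partial_x)$, and $K$ commutes with derivatives. We apply this to $q := (1 - \theta^{-2})u_j^2$, where the prefactor serves only to make $q(0) = 0$, and obtain
\begin{align}
\partial_x q = L_iKq - KL_jq \label{identity}
\end{align}
in the sense of distributions. The product rule gives
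\begin{align*}
L_jq = \theta^{-4}u_j^2 + 2(1 - \theta^{-2})\big(u_jL_ju_j - d_j(\partial_x u_j)^2\big).
\end{align*}
It is justified by mollifying $u_j$, since $u_j$, $\partial_x u_j$ and $L_ju_j$ are continuous. From~\eqref{ball} we read off
\begin{align}
|q| + \theta|\partial_x q| + \theta^2|L_jq| \lesssim \eta^2\rho^{-2}. \label{qbound}
\end{align}
By~\eqref{identity} we have $\partial_x(u_j^2) = L_iKq + h$ with $h := \theta^{-2}\partial_x(u_j^2) - KL_jq$. As $Kq$ vanishes at $t = 0$, Duhamel's formula yields
\begin{align*}
\I_i\partial_x(u_j^2) = Kq + \I_ih.
\end{align*}
Now~\eqref{Kbound} and~\eqref{qbound}, combined with~\eqref{w1} and~\eqref{w2} respectively, show that
\begin{align*}
[Kq]_i \lesssim \eta^2\sup_Q\frac{\rho_i}{\rho^2} \lesssim \eta^2, \qquad |h| \lesssim \frac{\eta^2}{\theta^2\rho^2} \lesssim \eta^2\omega.
\end{align*}
An application of~\eqref{good} completes the proof of~\eqref{burgers}.

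\subsubsection{Conclusion}

The decomposition~\eqref{split} and the estimates~\eqref{linear},~\eqref{good},~\eqref{ggood} and~\eqref{burgers} give $[\Phi(u)_i]_i \lesssim \delta + \eta^2$. Moreover, $L_i\Phi(u)_i = f_i(u,\partial_x u)$ is continuous, and~\eqref{split},~\eqref{ggood} and $\rho,\sigma \geq \theta$ imply
\begin{align*}
|L_i\Phi(u)_i| \lesssim \eta^2\Big(\frac{1}{\theta\rho^2} + \omega\Big) \lesssim \frac{\eta^2}{\theta^2\rho}.
\end{align*}
This proves~\eqref{key} and, by~\S\ref{sec:plan}, Theorem~\ref{main}. \hfill $\Box$

\section{Future outlook} \label{sec:outlook}

The initial condition enters the proof only through~\eqref{linear}. The conclusions of Theorem~\ref{main} therefore hold for every $u_0 \in C_b^1(\R,\R^n)$ whose linear evolution is sufficiently small in the norms $[\,\cdot\,]_i$.

Quadratic mixed-terms $u_ju_l$, which are excluded by~\eqref{hyp}, remain outside the scope of the argument. Our weights bound them only by a multiple of $\theta\omega$, which is too large for~\eqref{good} by the factor $\sqrt{1+t}$. They can also combine with a Burgers'-type coupling to produce an effective cubic term, as in the model problem of~\cite{RS1}. The question raised in~\cite[\S5]{RS2}, of how to admit such terms in systems with more than two components, thus seems to call for finer weights and for structural conditions on the couplings.

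\end{document}
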